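\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{{\mathcal H}_{\Phi}}

\title[Free interpolation in big Hardy-Orlicz spaces]{Free interpolation in
big Hardy-Orlicz spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartmann characterized the free interpolating sequences of big Hardy-Orlicz
spaces by the existence of a harmonic majorant with weight in an Orlicz
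space. We give a short, self-contained proof of his theorem. The majorant is
obtained by interpolating one sequence of signs, chosen by a maximum cut
argument. Conversely, the interpolating functions are outer functions times
explicit series which converge absolutely in $H^1$. We also obtain the dual
form of the condition without the $\nabla_2$-hypothesis under which it was
known.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a sequence of distinct points in the unit disk $\DD$, let
$X\subset\Hol(\DD)$, and write $X|\Lambda$ for the set of sequences
$(f(\lambda))_{\lambda\in\Lambda}$, $f\in X$. Carleson \cite{Ca} determined
when $H^\infty|\Lambda=\ell^\infty$. For much larger spaces there is no
obvious target space, and one uses the following notion instead.

\begin{definition*}
The sequence $\Lambda$ is \emph{free interpolating} for $X$, written
$\Lambda\in\Int X$, if $X|\Lambda$ is stable under multiplication by bounded
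sequences.
\end{definition*}

Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT} described these sequences
for the Nevanlinna class $N$ and the Smirnov class $N^+$ in terms of harmonic
majorants; see also the survey \cite{MT}. Hartmann \cite{Ha} then did the same
for the ``big'' Hardy-Orlicz spaces, which are algebras lying between
$\bigcup_{p>0}H^p$ and $N^+$. Our purpose is to give a simple proof of this
last result.

As in \cite{Ha}, we assume throughout that
$\sum_{\lambda\in\Lambda}(1-|\lambda|^2)<\infty$. Let
$b_\lambda(z)=\frac{|\lambda|}{\lambda}\frac{\lambda-z}{1-\overline\lambda z}$,
with $b_0(z)=z$. For $Z\subset\Lambda$ put $B_Z=\prod_{\mu\in Z}b_\mu$, and
let $B_\lambda=B_{\Lambda\setminus\{\lambda\}}$. The function to be majorized is
\[
 \vp_\Lambda(\lambda)=\log\frac1{|B_\lambda(\lambda)|}
 =\sum_{\mu\in\Lambda\setminus\{\lambda\}}\log\frac1{|b_\mu(\lambda)|}<\infty,
 \qquad\lambda\in\Lambda,
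\]
extended by $0$ to the rest of $\DD$. We write $m$ for normalized Lebesgue
measure on the circle $\T$, $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ for the Poisson
kernel, and $P[w](z)=\int_\T P_zw\,dm$.

Let $\vp:\R\to[0,\infty)$ be convex and nondecreasing, with
$\vp(t)/t\to\infty$ as $t\to\infty$. Suppose that it satisfies the
$\Delta_2$-condition: for some $c\ge1$ and $t_0>0$,
\begin{equation}\label{delta}
 \vp(s+t)\le c\,(\vp(s)+\vp(t)),\qquad s,t\ge t_0.
\end{equation}
These are the \emph{strongly convex functions satisfying $\Delta_2$} of
\cite{Ha}. The Orlicz space $L^\vp$ consists of the measurable functions $w$ on
$\T$ with $\vp(|w|)\in L^1$. With $\Phi=\vp\circ\log$, the Hardy-Orlicz space is
\[
 \hf=\Big\{f\in N^+:\int_\T\vp(\log|f|)\,dm<\infty\Big\}.
\]

\begin{theorem}\label{main}
For a strongly convex function $\vp$ satisfying $\Delta_2$, the following are
equivalent.
\begin{itemize}
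\item[(a)] $\Lambda\in\Int\hf$.
\item[(b)] $\vp_\Lambda\le P[w]$ for some $0\le w\in L^\vp$.
\item[(c)] $\hf|\Lambda$ equals
\[
 l_\Phi:=\{(a_\lambda):\ \log^+|a_\lambda|\le P[v](\lambda)
 \text{ on }\Lambda\text{ for some }0\le v\in L^\vp\}.
\]
\item[(d)] There is $C>0$ such that, for all non-negative sequences
$(c_\lambda)$,
\[
 \sum_{\lambda\in\Lambda}c_\lambda\vp_\Lambda(\lambda)
 \le C\,\Big\|\sum_{\lambda\in\Lambda}c_\lambda P_\lambda\Big\|_{(L^\vp)^*}.
\]
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.2]{Ha}, except that condition (d) is obtained there
under the further hypothesis $\nabla_2$: for some $d>1$, one has
$\vp(dt)\ge2d\,\vp(t)$ for all large $t$. We do not need this hypothesis. Thus
(d) applies also when $\vp(t)=t\log^\eps t$ for large $t$. These functions are
listed in \cite{Ha} as satisfying $\nabla_2$, but they do not, since
$\vp(dt)/\vp(t)\to d$.

The equivalence of (b) and (d) is a special case of the next statement, which
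likewise removes $\nabla_2$ from \cite[Theorem 1.3]{Ha}.

\begin{theorem}\label{dual}
Let $\vp$ be as above, let $E\subset\DD$, and let $u:E\to[0,\infty)$. The
following are equivalent.
\begin{itemize}
\item[(i)] $u\le P[w]$ on $E$ for some $0\le w\in L^\vp$.
\item[(ii)] There is $C>0$ such that
$\sum c_zu(z)\le C\|\sum c_zP_z\|_{(L^\vp)^*}$ for all finitely supported
non-negative families $(c_z)_{z\in E}$.
\end{itemize}
\end{theorem}

Let us compare our argument with the earlier ones. In \cite{Ha}, the necessity
of (b) is first proved for separated sequences, by reworking the proof of
Hoffman's factorization theorem for Blaschke products. The general case is
reduced to this one, as in \cite{HMNT}, by means of four families of Whitney
squares and Harnack's inequality. Sufficiency is quoted from \cite{HMNT}, where
it is derived from Garnett's extension \cite{Ga77} of Carleson's theorem. For
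(d) one discretizes, applies the Mazur-Orlicz theorem and uses the reflexivity
of $L^\vp$. The proof below needs no interpolation theorem, no decomposition of
the disk and no special treatment of separated sequences.

Its ingredients are classical. The idea of testing interpolation on a single
two-valued sequence is in \cite{Ha}, and is the subject of Hartmann's note
\cite{Ha10}, in both cases for separated sequences. Our main observation is that
the two values should be distributed according to an elementary lemma of Mills.
Hoffman \cite{Ho} used this lemma to factor an interpolating Blaschke product
into two products with better Carleson constants; see
\cite[Chapter X, \S1]{Ga}. We read it in the opposite direction: at each point
of $\Lambda$, the \emph{other} factor accounts for at least half of
$\vp_\Lambda$. For sufficiency we divide the data by an outer function, as in
\cite{HMNT}, but then interpolate in $H^1$ rather than in $H^\infty$. This takes
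only a Lagrange series of the kind familiar from $H^p$ interpolation
(\cite{SS}, \cite[Chapter 9]{Du}). Convex duality was already the approach to
harmonic majorants in \cite{HMNT} and \cite{Ha}; we combine it with weak
compactness in $L^1$.

Section \ref{HO} collects the standard facts that we use. We prove
(a)$\Rightarrow$(b) in Section \ref{nec} and
(b)$\Rightarrow$(c)$\Rightarrow$(a) in Section \ref{trace}. Theorem \ref{dual}
and (b)$\Leftrightarrow$(d) are proved in Section \ref{maj}.

\section{Orlicz and Hardy-Orlicz spaces}\label{HO}

From function theory we need only the following facts
\cite[Chapter II]{Ga}. The class $N^+$ is an algebra. It contains $H^1$ and, for
every real $w\in L^1$, the outer function
\[
 F_w(z)=\exp\int_\T\frac{\zeta+z}{\zeta-z}\,w(\zeta)\,dm(\zeta),
\]
whose modulus is $e^{P[w]}$ in $\DD$ and $e^w$ a.e.\ on $\T$. Every $f\in N^+$
satisfies
\begin{equation}\label{smirnov}
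 \log^+|f(z)|\le P[\log^+|f|](z),\qquad z\in\DD.
\end{equation}
Finally, a holomorphic function $g$ with $|g|\le1$ which vanishes on
$Z\subset\Lambda$ satisfies $|g|\le|B_Z|$ (Schwarz's lemma).

By \eqref{delta}, $\vp(2t)\le2c\,\vp(t)$ for $t\ge t_0$. Since $\vp$ is
nondecreasing, it follows that $L^\vp$ is a vector space, which contains every
measurable function dominated in modulus by one of its elements. Clearly
$L^\infty\subset L^\vp\subset L^1$. Iterating the doubling inequality shows
that $\vp$ grows at most polynomially, so for some constant $A$,
\begin{equation}\label{growth}
 \vp(t)\le Ae^t,\qquad t\ge0.
\end{equation}
Since $\vp(\log x)\le\vp(\log^+x)\le\vp(\log x)+\vp(0)$, we also have
\begin{equation}\label{member}
 \hf=\{f\in N^+:\log^+|f|\in L^\vp\}.
\end{equation}

We give $L^\vp$ the Luxemburg norm associated with $\vp-\vp(0)$. The other usual
Orlicz norms, including those obtained by modifying $\vp$ on a bounded interval,
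are equivalent to it \cite{KR}, so the choice does not affect (d). The
non-negative part of the unit ball is
\[
 K=\Big\{w\ge0:\int_\T\vp(w)\,dm\le\vp(0)+1\Big\},
\]
and the non-negative elements of $L^\vp$ are exactly the positive multiples of
elements of $K$. The dual norm of a measurable function $g\ge0$, possibly
infinite, is $\sup_{w\in K}\int_\T gw\,dm$. Hence, for any finite or countable
family of numbers $c_z\ge0$,
\begin{equation}\label{norm}
 \Big\|\sum c_zP_z\Big\|_{(L^\vp)^*}=\sup_{w\in K}\sum c_zP[w](z).
\end{equation}

\section{Necessary condition}\label{nec}

We begin with Mills' lemma and its proof. In graph theory, the same argument
yields the ``unfriendly partitions'' of locally finite graphs (see \cite{AMP}).

\begin{lemma}[Mills]\label{mills}
Let $(G_{jk})$ be a finite or countably infinite symmetric matrix with
non-negative entries, zero diagonal and finite row sums. Then there are signs
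$\eps_j\in\{-1,1\}$ such that
\begin{equation}\label{cut}
 \sum_kG_{jk}\eps_j\eps_k\le0\qquad\text{for every }j.
\end{equation}
\end{lemma}

\begin{proof}
For a finite matrix, choose signs which minimize
$\sum_{j,k}G_{jk}\eps_j\eps_k$. Reversing $\eps_j$ changes this quantity by
$-4\sum_kG_{jk}\eps_j\eps_k$, and the change cannot be negative. This is
\eqref{cut}.

For an infinite matrix, let $\eps^{(n)}_1,\dots,\eps^{(n)}_n$ be such signs for
its upper left $n\times n$ corner, and put $\eps^{(n)}_k=0$ for $k>n$. Then
$\eps^{(n)}$ satisfies \eqref{cut}. Along a diagonal subsequence, each
$\eps^{(n)}_k$ converges to a sign $\eps_k$. Since the rows are summable,
\eqref{cut} passes to the limit by dominated convergence.
\end{proof}

\begin{proposition}\label{signs}
There are signs $(\eps_\lambda)_{\lambda\in\Lambda}$ with the following
property. If $f\in\Hol(\DD)$ satisfies $f(\lambda)=\eps_\lambda$ for all
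$\lambda\in\Lambda$, and $h$ is a harmonic majorant of $\log^+|f|$, then
$\vp_\Lambda\le2h$.
\end{proposition}

\begin{proof}
Put $G_{\lambda\mu}=\log(1/|b_\mu(\lambda)|)$ for $\lambda\ne\mu$, and
$G_{\lambda\lambda}=0$. This matrix is symmetric and non-negative, and its row
sums are the finite numbers $\vp_\Lambda(\lambda)$. Take the signs given by
Lemma \ref{mills}.

Fix $\lambda\in\Lambda$ and let
$Z=\{\mu\in\Lambda:\eps_\mu=-\eps_\lambda\}$. Inequality \eqref{cut} says that
$Z$ carries at least half of the sum of row $\lambda$, that is,
\[
 \vp_\Lambda(\lambda)\le2\log\frac1{|B_Z(\lambda)|}.
\]
Let $H$ be holomorphic with real part $h$. As $\max(1,|f|)\le e^h$, the function
$g=\frac12(f+\eps_\lambda)e^{-H}$ is bounded by $1$. It vanishes on $Z$, so
\[
 e^{-h(\lambda)}=|g(\lambda)|\le|B_Z(\lambda)|.
\]
Together these inequalities give $\vp_\Lambda(\lambda)\le2h(\lambda)$. Outside
$\Lambda$ there is nothing to prove, since $h\ge0$.
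\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
Since $1\in\hf$, condition (a) provides $f\in\hf$ with
$f(\lambda)=\eps_\lambda$ on $\Lambda$. By \eqref{smirnov} and Proposition
\ref{signs},
\[
 \vp_\Lambda\le P[w],\qquad w=2\log^+|f|,
\]
and $w\in L^\vp$ by \eqref{member}.
\end{proof}

\begin{remark}
If $f\in H^\infty$ interpolates these signs, then Proposition \ref{signs} with
constant $h$ gives $|B_\lambda(\lambda)|\ge\|f\|_\infty^{-2}$. So the
one-function test for the Carleson condition in \cite{Ha10} holds without the
separation hypothesis, a question raised at the end of that note, provided
Hoffman's decomposition is replaced by that of Mills.
\end{remark}

\section{The trace spaces}\label{trace}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)}]
The inclusion $\hf|\Lambda\subset l_\Phi$ always holds, by \eqref{smirnov} and
\eqref{member}. For the converse, let $w$ be as in (b), and suppose that
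$\log^+|a_\lambda|\le P[v](\lambda)$ on $\Lambda$, with $0\le v\in L^\vp$. Put
$F=F_{v+w}$. Then the numbers
\[
 \gamma_\lambda=\frac{a_\lambda}{B_\lambda(\lambda)F(\lambda)}
\]
satisfy $|\gamma_\lambda|\le1$. Define
\[
 g(z)=\sum_{\lambda\in\Lambda}\gamma_\lambda B_\lambda(z)
 \left(\frac{1-|\lambda|^2}{1-\overline\lambda z}\right)^2 .
\]
On $\T$, the term of index $\lambda$ has modulus at most
$(1-|\lambda|^2)P_\lambda$, so its $H^1$-norm is at most $1-|\lambda|^2$. By the
Blaschke condition the series converges in $H^1$, hence also pointwise in $\DD$.
At $z=\lambda$ all the other terms vanish, and
$g(\lambda)=\gamma_\lambda B_\lambda(\lambda)$. Thus $f=Fg\in N^+$ satisfies
$f(\lambda)=a_\lambda$ on $\Lambda$.

By \eqref{growth}, $\vp(\log^+|g|)\le A(1+|g|)\in L^1$. Therefore, on $\T$,
\[
 \log^+|f|\le v+w+\log^+|g|\in L^\vp,
\]
and $f\in\hf$ by \eqref{member}.
\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)}]
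If $(a_\lambda)\in l_\Phi$ with weight $v$, and $|\omega_\lambda|\le M$ with
$M\ge1$, then $(\omega_\lambda a_\lambda)\in l_\Phi$ with weight $v+\log M$.
\end{proof}

\begin{remark}
The same proofs give the equivalence of (a), (b) and (c) for the two classes of
\cite{HMNT}. For $N^+$, replace $L^\vp$ by $L^1$. For $N$, replace Poisson
integrals by arbitrary non-negative harmonic functions $h$, and $F$ by $e^H$
with $\operatorname{Re}H=h$.
\end{remark}

\section{Harmonic majorants}\label{maj}

We use the Dunford-Pettis theorem in the following form: a bounded, uniformly
integrable, norm closed convex subset of $L^1(\T)$ is weakly compact
\cite[IV.8.11 and V.3.13]{DS}. It applies to $K$. Indeed, $K$ is convex because
$\vp$ is, it is closed by Fatou's lemma, and for $w\in K$ and large $R$,
\[
 \int_{\{w>R\}}w\,dm\le(\vp(0)+1)\sup_{t>R}\frac t{\vp(t)},
\]
where the right-hand side tends to $0$ as $R\to\infty$.

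\begin{proof}[Proof of Theorem \ref{dual}]
If (i) holds, choose $C>0$ with $w/C\in K$. Then (ii) follows from \eqref{norm}.

Assume (ii). Give $\R^E$ the product topology, and consider the convex set
\[
 S=\{x\in\R^E:\ x\le CP[w]\text{ on }E\text{ for some }w\in K\}.
\]
Each $P_z$ is bounded, so $w\mapsto CP[w]|_E$ is continuous from $L^1$, with its
weak topology, to $\R^E$. Thus $S$ is the sum of a compact set, the image of
$K$, and the closed cone $(-\infty,0]^E$. Consequently $S$ is closed.

Suppose that $u\notin S$. The Hahn-Banach theorem separates $u$ strictly from
$S$ by a continuous linear functional on $\R^E$, that is, by a finitely
supported real family $(c_z)$:
\[
 \sum c_zu(z)>\sup_{x\in S}\sum c_zx(z).
\]
The supremum is finite and the coordinates of $x\in S$ can be decreased at will,
so all $c_z\ge0$. By \eqref{norm} the supremum then equals
$C\|\sum c_zP_z\|_{(L^\vp)^*}$, contradicting (ii). Hence $u\in S$, which gives
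(i).
\end{proof}

\begin{proof}[Proof of {\rm(b)}$\Leftrightarrow${\rm(d)}]
Apply Theorem \ref{dual} with $E=\Lambda$ and $u=\vp_\Lambda$. By \eqref{norm},
the inequality in (d) extends from finitely supported non-negative sequences to
all non-negative sequences on taking the supremum over partial sums. This
completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
Let $E=\DD$ and let $u$ be a Borel function. Integrating (i) against a positive
measure $\mu$ gives
$\int u\,d\mu\le C\|\int P_z\,d\mu(z)\|_{(L^\vp)^*}$, and (ii) is this inequality
for finitely supported $\mu$. So Theorem \ref{dual} contains the balayage
criterion of \cite[Theorem 1.3]{Ha}.
\end{remark}

\end{document}
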